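# Scaling limits of critical multi-excited random walks on a regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multi-excited random walk on the $b$-ary tree, within a class of self-interacting walks that also contains the once-reinforced biased walk. We show that the threshold between recurrence and transience splits into three phases, according to the probability $q$ of stepping away from the root once the excitation is over. If $q>1/(b+1)$, the rescaled height converges to a reflected Brownian motion. If $q=1/(b+1)$, it converges along geometric subsequences to a Brownian motion that sticks at $0$. If $q<1/(b+1)$, the walk is localised, and its maximal height is of order $n^\theta$ with an explicit $\theta<1/2$. For the transient walk, we prove a law of large numbers and characterise the positivity of the speed, which answers a question of Basdevant and Singh. Their zero-speed example turns out to be diffusive.

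*Keywords: Multi-excited random walk, Once-reinforced random walk, Multi-type Galton–Watson tree, Invariance principle*

## 1. Introduction: model and results

### 1.1 Stack walks and multi-excited random walks

Let $\mathbb T$ be the $b$-ary tree with root $\rho$, where $b\ge2$. A vertex $x$ has generation $|x|$ and children $x1,\dots,xb$, and $\mathbb T_x$ is the subtree rooted at $x$. The root is its own parent.

We attach to the vertices i.i.d. *stacks* $\xi^x=(\xi^x_i)_{i\ge1}$ of instructions in $\{0,\dots,b\}$. The walk $(X_n)_{n\ge0}$ starts at $\rho$. At its $i$-th visit to $x$, it moves to the parent of $x$ if $\xi^x_i=0$, and to $xa$ if $\xi_i^x=a\ge1$. We assume throughout that a generic stack $\xi$ satisfies the following.

**Assumption 1.1.** If $\xi$ begins with a given word with positive probability, the same is true of this word followed by $0$.

**Assumption 1.2.** There are $q\in(0,1)$ and a stopping time $R$ of $\xi$, with a finite exponential moment, such that $(\xi_{R+i})_{i\ge1}$ is i.i.d. and independent of $(\xi_i)_{i\le R}$, with $\mathbb P(\xi_{R+1}=a)=q/b$ for $1\le a\le b$.

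There are two main examples.

- The *cookie walk* $(p_1,\dots,p_M;q)$ of [2], where $p_i\in[0,1)$. The $\xi_i$ are independent, and each $a\ge 1$ has probability $p_i/b$ for $i\le M$, and $q/b$ afterwards.
- The *once-reinforced biased walk* of [5]. The parent has weight $1$, an unvisited child has weight $u_0>0$, and a visited child has weight $u_1>0$. Here $q=bu_1/(1+bu_1)$.

We set
$$c:=\frac{q}{b(1-q)},\qquad\text{and}\qquad\theta:=\frac{\log b}{\log(1/c)}\quad\text{if }c<1 .$$
Thus $c<1$ means $q<b/(b+1)$, and then $\theta>1/2$ means $q>1/(b+1)$.

Let $N^x_a(k)$ be the number of instructions $a$ before the $k$-th $0$ in $\xi^x$, with $N_a^x(0)=0$. Define the *types*
$$\ell_k(\rho):=k,\qquad \ell_k(xa):=N_a^x(\ell_k(x)).$$
They form a multi-type Galton–Watson tree with mean matrix $m(i,j):=\sum_a\mathbb P(N_a(i)=j)$, $i,j\ge1$. They are non-decreasing in $k$.

Call $k\ge0$ a *cut* if $N_a(k)\le k$ a.s. for every $a$. By Assumption 1.2, there are finitely many cuts $0=k_0<\dots<k_s$. The intervals $(k_0,k_1],\dots,(k_s,\infty)$ are the *classes*. By Assumption 1.1, $m(i,j)>0$ implies $m(i,j')>0$ for $j'\le j$. Hence $m$ is irreducible on each class, unless the class is a singleton on which $m$ vanishes. The *radius* of a class is $\limsup_n m^n(j,j)^{1/n}$, for any $j$ in it. The class is *subcritical*, *critical* or *supercritical* according as its radius is $<1$, $=1$ or $>1$.

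Excited walks were introduced by Benjamini and Wilson [3], and studied on trees by Volkov [17]. Basdevant and Singh [2] proved that the cookie walk is recurrent if and only if $q<b/(b+1)$ and no class is supercritical. When all $p_i>0$, they showed that the transient walk has positive speed. They also found transient walks with $\liminf|X_n|/n=0$, and left open whether this is a limit [2, Proposition 1.9]. Later works [6, 10, 14] extend recurrence criteria to general trees. For the once-reinforced biased walk, the threshold is located in [5].

To our knowledge, no limit theorem is known at the threshold for either model. For critical Markovian walks on Galton–Watson trees, invariance principles are proved in [15] and [1]. We study the threshold under the following condition.

**Assumption 1.3.** We have $q<b/(b+1)$, one class is critical, and the others are subcritical.

A cookie walk with all $p_i>0$ has a single class. Assumption 1.3 is then exactly the critical case $\lambda(\mathcal C)=1/b$ of [2, Theorem 1.2(a)].

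### 1.2 Main results

Let $B$ be a standard Brownian motion. Let $L$ be its local time at $0$, normalised so that $|B|-L$ is a Brownian motion. For a non-decreasing function $f$, write $f^{-1}(s):=\inf\{t:f(t)>s\}$.

**Theorem 1.4.** *Under Assumptions 1.1–1.3, there are $\sigma>0$ and a continuous non-decreasing function $F:(0,\infty)\to(0,\infty)$, with $F(x/c)=bF(x)$, such that the following holds.*

1. *If $q>1/(b+1)$, then*
$$\Big(\frac{|X_{\lfloor nt\rfloor}|}{\sigma\sqrt n}\Big)_{t\ge0}\Longrightarrow(|B_t|)_{t\ge0}.$$
2. *If $q=1/(b+1)$, then for every $\omega>0$, along $n=\lfloor\omega b^{2j}\rfloor$ as $j\to\infty$,*
$$\Big(\frac{|X_{\lfloor nt\rfloor}|}{\sigma\sqrt n}\Big)_{t\ge0}\Longrightarrow\big(|B_{A^{-1}(t)}|\big)_{t\ge0},\qquad A(t):=t+\frac{F^{-1}(\sqrt\omega\,L_t)}{(1-2q)\,\omega}.$$
3. *If $q<1/(b+1)$, then for every $x\in\mathbb T$ and $z>0$,*
$$\frac1n\sum_{i<n}\mathbf 1_{\{X_i=x\}}\xrightarrow{\ \mathbb P\ }(1-bc)\,c^{|x|},\qquad \mathbb P\Big(\max_{i\le n}|X_i|\le z\,\sigma F\big((1-2q)n\big)\Big)\to e^{-1/z}.$$

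The function $F(x)/x^\theta$ is periodic in $\log x$, so the maximum in the third case is of order $n^\theta$. For cookie walks with $\theta\notin\mathbb N$, this periodic function is not constant (Lemma A.1). In the second case the limit path determines $A$ as a function of $L$. Its law therefore depends on $\omega$ for cookie walks, and subsequences are necessary.

We turn to the *transient* walk. By this we mean that $\sum_x\ell_k(x)=\infty$ with positive probability for some $k$. Let $r_*$ be the least such $k$. By the extinction criterion for finitely many types, $r_*$ is the least element of the first finite supercritical class if there is one. Otherwise it is the least element of the infinite class. Let $J$ be the number of critical classes in $[1,r_*)$.

**Theorem 1.5.** *Under Assumptions 1.1 and 1.2, suppose that the walk is transient.*

1. *There is a constant $v$ such that $|X_n|/n\to v$ a.s. Moreover, $v>0$ if and only if $J=0$.*
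2. *If $J=1$, there are $\sigma,\chi\in(0,\infty)$ such that*
$$\Big(\frac{|X_{\lfloor nt\rfloor}|}{\sigma\sqrt n}\Big)_{t\ge0}\Longrightarrow(|B_t|+\chi L_t)_{t\ge0}.$$

In the example of [2, Proposition 1.9], the class $\{1,2\}$ is critical and $r_*=3$. So $J=1$, and the $\liminf$ there is a limit.

**Remark 1.6.** All three phases occur in the simplest models. By [2, Corollary 1.6], the once-excited walk $(p;q)$ is critical when
$$p=\frac{1-bc^2}{1-bc^2+(b-1)c},\qquad 0<c<b^{-1/2}.$$
Along this curve $\theta$ ranges over $(0,2)$. For $b=2$, the phases meet at $(p;q)=(7/9;1/3)$.

The once-reinforced biased walk has a single class, and $c=u_1$. If $u_1<1$, the ruin formula of [5, Section 2] gives $\mathbb P(\ell_1(x)\ge1)^{1/|x|}\to u_0/(1+u_0-u_1)$. Gambler's ruin on the reinforced path gives $\mathbb P(\ell_1(x)=1\mid\ell_1(x)\ge1)\ge1-u_1$. So Assumption 1.3 holds on the critical line $(b-1)u_0+u_1=1$, and the phases meet at $u_1=b^{-2}$.

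**Remark 1.7.** Cookies of strength $0$ can be tuned to make several classes critical at once. The first part of Theorem 1.5 allows this, but our scaling limits do not cover it.

The description of edge local times as a branching process goes back to [9], and to [2] for cookie walks on trees. We cut this process at the vertices of one reference type. This idea is due to Miermont [13] and de Raphélis [16], and was applied to randomly biased walks in [1, 4]. For those walks, $k$ excursions leave order $k$ reference vertices. Here they leave order $k^\theta$, whose subtrees take a time of order $k^{2\theta}$ to explore. The three phases come from comparing this with the time of order $k$ spent near the root.

Section 2 derives Theorem 1.4 from Propositions 2.3 and 2.4. Section 3 proves Theorem 1.5. Proposition 2.3 is proved in Section 4, and the remaining estimates in Section 5.

The letter $C$ denotes a finite constant that may change from line to line. We write $O_{\mathbb P}$ and $o_{\mathbb P}$ for bounds in probability. Processes converge for the topology of locally uniform convergence. Functions on integers are extended to reals by taking integer parts.

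## 2. Edge local times: proof of Theorem 1.4

An *entry* to $x$ is a step from its parent to $x$; time $0$ counts as an entry to $\rho$. The *$k$-th excursion below $x$* is the path generated by the stacks of $\mathbb T_x$ between the $(k-1)$-th and the $k$-th instruction $0$ at $x$. It is defined if the previous ones are finite, and $X$ follows it after its $k$-th entry to $x$.

The first $k$ excursions below $\rho$ are all finite if and only if $\sum_x\ell_k(x)<\infty$. In that case they enter $x$ exactly $\ell_k(x)$ times [2, Section 3]. If $k$ is a cut, they enter no vertex more than $k$ times.

Let $N'_a$ be the counts for the stack $(\xi_{R+i})_{i\ge1}$. Then $N'_a((k-R)_+)\le N_a(k)\le R+N_a'(k)$, and $N'_a(k)$ is a sum of $k$ independent geometric variables of mean $c$. Hence $N_a(k)/k\to c$ a.s., and for every $p\ge1$,
$$\|N_a(k)-ck\|_p\le C_p\sqrt k,\qquad \mathbb P\big(|N_a(k)-ck|>k^{3/4}\big)\le Ce^{-k^{1/4}}.\tag{2.1}$$

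Let $S$ be either the interval of types up to some cut or, if $c<1$, the set of all positive types. We call $S$ *admissible* if it contains no supercritical class and at most one critical class. Let $r$ be the least element of the critical class, with $r=\infty$ if there is none. For $k\in S$, define
$$\mathcal B_k:=\{x:\ \ell_k(x)\ge1,\ \ \ell_k(y)\ne r\text{ for all }y\ne\rho\text{ on the path from }\rho\text{ to }x\}.$$
We call $\mathcal B_k$ the *block*. Let $\mathcal L_k$ be the set of vertices $x\neq\rho$ with $\ell_k(x)=r$ whose parent is in $\mathcal B_k$.

**Lemma 2.1.** *Let $S$ be admissible and $\alpha>\theta$ (any $\alpha>0$ if $S$ is finite). There is $t>1$ such that*
$$\mathbb E\sum_{x\in\mathcal B_k\cup\mathcal L_k}t^{|x|}\ell_k(x)^\alpha\le Ck^\alpha,\qquad k\in S.$$
*If $r<\infty$, then $\mathbb E|\mathcal L_r|=1$.*

Suppose now that $r<\infty$. For $j\le k$ in $S$, put
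$$h(k):=\mathbb E|\mathcal L_k|,\qquad N_{j,k}:=\#\{x\in\mathcal L_k:\ell_j(x)=r\},\qquad V(k):=\operatorname{Var}\sum_ah(N_a(k)),$$
with $h(0)=V(0)=0$.

**Lemma 2.2.** *The function $h$ is non-decreasing and satisfies $mh=h$. Moreover,*
$$\mathbb EN_{j,k}=h(j),\qquad\operatorname{Var}N_{j,k}=\mathbb E\sum_{x\in\mathcal B_k}V(\ell_j(x))<\infty.$$

When the root has type $r$, we call the vertices of type $r$ *nodes*. They form a Galton–Watson tree with offspring law $|\mathcal L_r|$, which is critical. Its variance $\Sigma^2$ is finite by Lemma 2.2, and positive because $\mathbb P(\mathcal L_r=\emptyset)>0$. In particular, all excursions with index in $S$ are a.s. finite.

We call excursions of index less than $r$ *short*. Lemma 2.1, applied to $[1,r-1]$, shows the following:
$$\text{the short excursions below a vertex have integrable length, and their depth has an exponential tail.}\tag{2.2}$$

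The *forest walk* is the concatenation of i.i.d. copies of the $r$-th excursion below $\rho$. Let $\Gamma_i$ be its height at time $i$, and $\Lambda_i$ the number of copies completed by then.

**Proposition 2.3.** *If $S$ is admissible and $r<\infty$, there are $\sigma,\kappa\in(0,\infty)$ such that*
$$n^{-1/2}\big(\Gamma_{\lfloor nt\rfloor},\Lambda_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow(\sigma|B_t|,\kappa L_t)_{t\ge0}.$$

**Proposition 2.4.** *Under Assumption 1.3, there is a function $F$ as in Theorem 1.4 such that $h(k)\sim\kappa F(k)$ and*
$$\max_{1\le j\le k}|N_{j,k}-\kappa F(j)|=o_{\mathbb P}(k^\theta).$$

We postpone the proofs of these four statements and deduce the theorem.

*Proof of Theorem 1.4.* Consider the walk up to the end of its $k$-th excursion below $\rho$, for some $k>r$. Call the vertices of $\mathcal L_k$ *seeds*. Each seed is entered $r$ times, and we say that it is *served* at its $r$-th entry. Exactly $N_{j,k}$ seeds are served during the first $j$ excursions.

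The stacks of $\mathcal B_k$ determine the seeds and their order of service. Given these stacks, the subtrees of the seeds are i.i.d. So the $r$-th excursions below the seeds, in chronological order, are the beginning of a forest walk.

Call the rest of the path the *skeleton*. By Lemma 2.1 and (2.2), for every $\alpha>\theta$ with $\alpha\ge1$,
$$\text{the skeleton has height }O_{\mathbb P}(\log k)\text{ and length }O_{\mathbb P}(k^\alpha).\tag{2.3}$$

If $\theta<1$, we can be more precise. For fixed $x$, we have $\ell_j(x)/j\to c^{|x|}$ a.s. So the number of visits to $x$ during $j$ excursions is
$$\ell_j(x)+\sum_a\ell_j(xa)\sim\frac{jc^{|x|}}{1-q}.\tag{2.4}$$
In particular, for fixed $d$, the first $d$ generations contain no seed when $k$ is large. By Lemma 2.1 with $\alpha=1$, the expected time spent in $\mathcal B_k\cup\mathcal L_k$ beyond generation $d$ is at most $Ct^{-d}k$. The short excursions below the seeds take a time $O_{\mathbb P}(k^\theta)$. Finally, $\sum_xc^{|x|}/(1-q)=1/(1-2q)$. Hence the length $s_j$ of the skeleton of the first $j$ excursions satisfies
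$$\max_{j\le k}\Big|s_j-\frac j{1-2q}\Big|=o_{\mathbb P}(k).\tag{2.5}$$

**Case $\theta>1/2$.** Choose $\alpha\ge1$ with $\theta<\alpha<2\theta$, and take $k=\lfloor n^\eta\rfloor$ with $1/(2\theta)<\eta<1/\alpha$. Then $|\mathcal L_k|/\sqrt n\to\infty$ in probability, so the forest part lasts much longer than $n$. By (2.3), the skeleton has length $o_{\mathbb P}(n)$ and height $o_{\mathbb P}(\sqrt n)$. Proposition 2.3 gives the result.

**Case $\theta=1/2$.** Here $c=b^{-2}$. Take $k=\lfloor Tn\rfloor$ with $T$ large. Along $n=\lfloor\omega b^{2j}\rfloor$, Proposition 2.4 gives, uniformly in $s\le T$,
$$\frac{N_{\lfloor sn\rfloor,k}}{\kappa\sqrt n}\xrightarrow{\ \mathbb P\ }F_\omega(s):=\frac{F(\omega s)}{\sqrt\omega}.$$
By Skorokhod's representation, we may assume that this convergence, (2.3), (2.5) and Proposition 2.3 hold almost surely.

Let $nA_n(t)$ be the time of $X$ that corresponds to the time $\lfloor nt\rfloor$ of the forest walk. At this time $X$ is in its $i$-th excursion below $\rho$, where $N_{i-1,k}\le\Lambda_{\lfloor nt\rfloor}<N_{i,k}$. Therefore
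$$A_n(t)\to t+\frac{F_\omega^{-1}(L_t)}{1-2q}=A(t)$$
whenever $L_t<F_\omega(T)$ and $F_\omega^{-1}$ is continuous at $L_t$. The last condition holds a.s. for almost every $t$, since $L_t$ has no atoms.

As $A$ is strictly increasing, $A_n^{-1}\to A^{-1}$ uniformly on any given compact interval, once $T$ is large enough. By (2.3), $|X_{\lfloor ns\rfloor}|$ differs by $o(\sqrt n)$ from the value of $\Gamma$ at time $nA_n^{-1}(s)$. This gives the result.

**Case $\theta<1/2$.** Take $k=n$. By Propositions 2.3 and 2.4, the forest part lasts $O_{\mathbb P}(n^{2\theta})=o_{\mathbb P}(n)$. By (2.5), the walk has completed $(1-2q+o_{\mathbb P}(1))n$ excursions at time $n$. The first assertion follows from (2.4), because $(1-2q)/(1-q)=1-bc$.

The number of seeds served by time $n$ is $(\kappa+o_{\mathbb P}(1))F((1-2q)n)$. So (2.3) and Proposition 2.3 give
$$\frac{\max_{i\le n}|X_i|}{\sigma F((1-2q)n)}\Longrightarrow\max\{|B_t|:L_t\le1\}.$$
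By Itô's excursion theory, the limit has distribution function $e^{-1/z}$. ∎

## 3. The transient walk: proof of Theorem 1.5

Let $K(x)$ be the index of the first infinite excursion below $x$. Then $K(x)\ge r_*$ a.s., and $\gamma:=\mathbb P(K(\rho)=r_*)>0$. The integer $r_*-1$ is a cut, since otherwise this type could have a child whose progeny survives.

We first check that
$$\mathbb EK(\rho)<\infty.\tag{3.1}$$
The function $s(k):=\mathbb P(K(\rho)>k)$ is non-increasing, and $s(k)=\mathbb E\prod_as(N_a(k))$. With $c':=\min(c,1)/2$, the bound (2.1) gives
$$s(k)\le s(c'k)^b+Ce^{-k^{1/4}}.$$
Since $s(\infty)<1$, this forces $s(\infty)=0$. For large $k$ we then have $s(k)\le\frac12c'^2s(c'k)+Ce^{-k^{1/4}}$. So $k^2s(k)$ is bounded, which proves (3.1).

Each $x$ is entered at most $K(x)$ times. The walk therefore escapes along a ray, and the vertices of this ray are entered at least $r_*$ times.

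Let $k\le r_*$ be such that $k-1$ is a cut. Say that $x$ is *$k$-activated* at its $k$-th entry. Excursions of index less than $k$ are a.s. finite and $k$-activate no vertex. So the stacks of $\mathbb T_x$ affect neither whether $x$ is $k$-activated, nor the sequence of earlier $k$-activations. In particular, the first vertex of generation $n$ to be $k$-activated is measurable with respect to
$$\mathcal G_n:=\sigma(\xi^x:|x|<n).$$

### 3.1 Regeneration

We adapt the regeneration argument of [12]. In this subsection, activation means $r_*$-activation, and a vertex is *active* if it is ever activated.

Each vertex activated in generation $n$ has conditional probability $\gamma$ of never being left. So generation $n$ has on average at most $1/\gamma$ active vertices. For any non-negative function $f(x)$ of the stacks of $\mathbb T_x$, it follows that
$$\mathbb E\sum_{|x|=n,\ x\text{ active}}f(x)\le\frac{\mathbb Ef(\rho)}\gamma.\tag{3.2}$$

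Call $n\ge1$ a *regeneration level* if the first vertex $x$ activated in generation $n$ has $K(x)=r_*$. This event has conditional probability $\gamma$ given $\mathcal G_n$. By Lévy's zero-one law, there are a.s. infinitely many regeneration levels $\nu_1<\nu_2<\cdots$. Let $x_1,x_2,\dots$ be the corresponding vertices and $\tau_1,\tau_2,\dots$ their activation times. The walk stays in $\mathbb T_{x_i}$ after $\tau_i$.

Define *slab $i$* as $\mathbb T_{x_i}\setminus\mathbb T_{x_{i+1}}$, with $x_0:=\rho$. The event $\{x_1=x\}$ is the intersection of $\{K(x)=r_*\}$ with an event determined by the stacks outside $\mathbb T_x$. So the stacks of $\mathbb T_{x_1}$ are independent of slab $0$ and have the law $\mathbb P(\cdot\mid K(\rho)=r_*)$.

Iterating, the slabs $i\ge1$ are i.i.d. Hence any function of the stacks of $\mathbb T_{x_i}$ gives a stationary ergodic sequence in $i\geq1$. Since each level regenerates with probability $\gamma$, we have $\nu_i/i\to1/\gamma$ a.s.

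The active vertices of slab $i$ have generation less than $\nu_{i+1}$. The ergodic theorem, (3.2) and Fatou's lemma therefore give
$$\mathbb Ef(\rho)<\infty\ \Longrightarrow\ \mathbb E\sum_{x\text{ active in slab }1}f(x)<\infty.\tag{3.3}$$

Suppose now that $J\le1$, so that $S=[1,r_*-1]$ is admissible. A *seed* is now a vertex that is entered exactly $r$ times in total, and has no strict ancestor with this property. There are none if $J=0$.

Let $Z$ be the path obtained from $X$ by deleting all excursions below seeds. Let $W_i$ be the number of steps of $Z$ along edges whose parent endpoint is in slab $i$. Let $Y_i\le W_i$ be the number of seeds in slab $i$.

A non-active child of an active vertex is entered $k<r_*$ times. Below such a child, $Z$ stays in the corresponding copy of $\mathcal B_k\cup\mathcal L_k$. So we can apply (3.3) with
$$f(x)=2\sum_a\Big(K(xa)+\sum_{k<r_*}\ \sum_{z\in\mathcal B_k\cup\mathcal L_k}\ell_k(z)\Big),$$
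where the inner sums are computed in $\mathbb T_{xa}$. By (3.1) and Lemma 2.1, we obtain
$$\mathbb EW_1<\infty.\tag{3.4}$$

### 3.2 Positive speed when $J=0$

Here $Z=X$, and
$$\tau_i=\sum_{j<i}W_j+D_i,\tag{3.5}$$
where $D_i$ is the length of the first $r_*-1$ excursions below $x_i$. The sequence $(D_i)$ is stationary, and it is integrable by Lemma 2.1. Thus $\tau_i/i\to\mathbb EW_1$ a.s.

For $\tau_i\le n\le\tau_{i+1}$, we have $0\le|X_n|-\nu_i\le\tau_{i+1}-\tau_i=o(i)$. Hence $|X_n|/n\to1/(\gamma\,\mathbb EW_1)>0$.

### 3.3 Zero speed when $J\ge1$

Let $S$ consist of the types up to the end of the first critical class, and let $r$ be the least element of that class. Let $H$ and $T$ be the height and the size of $\{x:\ell_r(x)\ge r\}$. This is the set of vertices that are $r$-activated by the $r$-th excursion below $\rho$, and it contains the nodes. We claim that, for some $c_1>0$,
$$\mathbb P(T\ge D)\ge c_1D^{-1/2},\qquad\mathbb P(H\ge D)\le C/D.\tag{3.6}$$

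The first bound is the classical one for the size of the critical tree of nodes. For the second, Kolmogorov's estimate shows that this tree has $\varepsilon D$ generations with probability at most $C_\varepsilon/D$. Consider the blocks of the nodes in its first $\varepsilon D$ generations. By Lemma 2.1, the expected number of their vertices at height at least $D$ is at most
$$Ct^{-D}\sum_{g\le\varepsilon D}\Big(\mathbb E\sum_{x\in\mathcal L_r}t^{|x|}\Big)^g.$$
This is exponentially small in $D$ when $\varepsilon$ is small, which proves (3.6).

Let $z_n$ be the first vertex of generation $n$ to be $r$-activated, and $\zeta_n$ the time when this happens. Fix $D$. Set $n_1:=0$ and
$$n_{i+1}:=n_i+1+\min(H_i,D),$$
where $(H_i,T_i)$ is the pair $(H,T)$ computed in $\mathbb T_{z_{n_i}}$.

The $n_i$ are stopping times of $(\mathcal G_n)$, and the pair $(\min(H_i,D),T_i\mathbf 1_{\{H_i<D\}})$ is $\mathcal G_{n_{i+1}}$-measurable. So these pairs are i.i.d. If $H_i<D$, the $r$-th excursion below $z_{n_i}$ ends before $\zeta_{n_{i+1}}$, whence $\zeta_{n_{i+1}}-\zeta_{n_i}\ge T_i$. By the law of large numbers and (3.6), for large $D$,
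$$\liminf_n\frac{\zeta_n}n\ge\frac{\mathbb E[T;H<D]}{1+\mathbb E\min(H,D)}\ge\frac{c_1\sqrt D-C}{C\log D}.$$
Letting $D\to\infty$, we see that the vertices $r$-activated by time $n$ have height $o(n)$ a.s.

At any time after $\zeta_0$, the walk is either at such a vertex, or in a short excursion below one of its children. The subtree of a newly visited vertex is independent of the past. So (2.2) and the Borel–Cantelli lemma bound the depths of these short excursions by $O(\log n)$ up to time $n$. Hence $|X_n|/n\to0$ a.s.

### 3.4 The scaling limit when $J=1$

Put $\bar y:=\mathbb EY_1$, which is finite by (3.4). It is also positive. Otherwise (3.5) would hold up to a finite random constant, with $(D_i)$ tight. This would give $\tau_i=O_{\mathbb P}(i)$ while $|X_{\tau_i}|\sim i/\gamma$, contradicting Section 3.3.

Since $r<r_*$, resampling the subtrees of finitely many seeds a.s. changes neither $Z$ nor the set of seeds. So, given $Z$, the subtrees of the seeds are i.i.d. Their $r$-th excursions, in order of service, form a forest walk.

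It remains to locate the seeds. Fix $\varepsilon>0$ and an integer $U$. Put $i_u:=\lceil u\varepsilon\sqrt n\rceil$ and $\tau_0=\nu_0:=0$. The depth of the first $r_*-1$ excursions below $x_i$ is finite, and its law does not depend on $i\ge1$. Hence, with probability tending to one, these excursions below $x_{i_u}$ do not reach $x_{i_{u+1}}$ for any $1\le u\le U+1$.

On this event, for $0\le u\le U$, the walk stays in the slabs $i_u,\dots,i_{u+2}-1$ during $[\tau_{i_u},\tau_{i_{u+1}}]$. At such times:

- the number of served seeds is between $\sum_{i<i_u}Y_i$ and $\sum_{i<i_{u+2}}Y_i$;
- the height of $Z$ is between $\nu_{i_u}$ and $\nu_{i_{u+2}}+\max_{i<i_{u+2}}W_i$;
- $Z$ has made at most $\sum_{i<i_{u+2}}W_i$ steps.

We apply the ergodic theorem and let $\varepsilon\to0$ with $U\varepsilon$ fixed. We find that, when $j$ seeds have been served, the height of $Z$ is
$$\frac{j}{\gamma\bar y}+o_{\mathbb P}(\sqrt n),$$
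uniformly in $j\le C\sqrt n$. Over this range, $Z$ makes $O_{\mathbb P}(\sqrt n)$ steps. By (2.2), the short excursions below the seeds that it visits add a length $O_{\mathbb P}(\sqrt n)$ and a depth $O_{\mathbb P}(\log n)$.

Therefore, up to a time change of size $O_{\mathbb P}(\sqrt n)$, the process $|X|$ equals $\Gamma+\Lambda/(\gamma\bar y)+o_{\mathbb P}(\sqrt n)$ on time intervals of order $n$. Proposition 2.3 concludes the proof, with $\chi=\kappa/(\sigma\gamma\bar y)$. ∎

## 4. The forest walk: proof of Proposition 2.3

We follow the reduction to one type used in [1, 16]. The additional point is that, when $r>1$, the subtree of a node is explored in several visits.

Give type $r$ to the root of each tree of the forest. The *sons* of a node are the vertices of its copy of $\mathcal L_r$. We order them by the times of their $r$-th entries. This order depends only on the stacks in the block of the node.

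Since $r-1$ is a cut, the $r$-th entries of all the nodes below a node $y$ occur during the $r$-th excursion below $y$. So the nodes receive their $r$-th entries in the depth-first order $y_0,y_1,\dots$ of a critical Galton–Watson forest. Their blocks are i.i.d., and for each $j$ the stacks of $\mathbb T_{y_j}$ have the original law.

Let $g_j$ be the generation of $y_j$ in the forest of nodes, and $\lambda_j$ the index of its tree. By Aldous' theorem in its forest form [11, Sections 1.3–1.4],
$$n^{-1/2}\big(g_{\lfloor nt\rfloor},\lambda_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow\Big(\frac2\Sigma|B_t|,\ \Sigma L_t\Big)_{t\ge0}.\tag{4.1}$$

**Step 1: time.** Let $t_j$ be the time at which the forest walk starts the $r$-th excursion below $y_j$. For a node $y$, let $D(y)$ be twice the sum of the types over its block and its sons, $y$ excluded. Let $D^-(y)$ be the length of the short excursions below $y$. By Lemma 2.1, $d:=\mathbb ED(y_0)\in(0,\infty)$.

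Call *pending* the sons of $y_0,\dots,y_{j-1}$ that are not themselves in this list. Before $t_j$, only short excursions take place below pending nodes. On the other hand, if $i<j$ and $y_i$ is not an ancestor of $y_j$, all $r$ excursions below $y_i$ are over at time $t_j$. The forest walk omits only the short excursions below the roots. Hence
$$-\sum_{y\text{ ancestor of }y_j}D(y)-\sum_{i<j,\ y_i\text{ root}}D^-(y_i)\ \le\ t_j-\sum_{i<j}D(y_i)\ \le\sum_{y\text{ pending}}D^-(y),$$
where the first sum is over nodes that are strict ancestors.

There are $O_{\mathbb P}(\sqrt j)$ ancestors and roots, by (4.1). There are also $O_{\mathbb P}(\sqrt j)$ pending nodes, since their number is at most one plus the height of the Łukasiewicz walk above its minimum.

Given the first $j$ blocks, the subtrees of the pending nodes are i.i.d., and so are the trees of the roots unconditionally. So both sums of $D^-$ are $o_{\mathbb P}(j)$ by (2.2). The sum over ancestors is $o_{\mathbb P}(j)$ by uniform integrability of the $D(y_i)$. Thus $t_j/j\to d$ in probability. By monotonicity, $t_{\lfloor nt\rfloor}/n\to dt$ locally uniformly, in probability.

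**Step 2: height.** By Lemma 2.1, $\mathbb E\sum_{x\in\mathcal L_r}\delta_{|x|}$ is a probability measure with a finite exponential moment. Let $\mu$ be its mean, and $(S_g)$ a random walk with this step law.

In one tree, the expected number of nodes $y$ of generation $g$ with $\big||y|-\mu g\big|>\varepsilon\sqrt n$ equals $\mathbb P(|S_g-\mu g|>\varepsilon\sqrt n)$. For $g\le C\sqrt n$, this is exponentially small in $\sqrt n$. A union bound and (4.1) give, for every $T$,
$$\max_{j\le Tn}\big||y_j|-\mu g_j\big|=o_{\mathbb P}(\sqrt n).$$

Let $t_j\le i<t_{j+1}$. Let $y$ be the deepest node whose $r$-th excursion is in progress at time $i$. It is $y_j$ or one of its ancestors, and its generation lies between $g_{j+1}-1$ and $g_j$. At time $i$, the walk is either in the block of $y$, or in a short excursion below a son of $y$.

The trees containing $y_0,\dots,y_{\lfloor Tn\rfloor}$ have $O_{\mathbb P}(n)$ nodes in total. By Lemma 2.1 and (2.2), the depths of their blocks and of their short excursions are all $O_{\mathbb P}(\log n)$. Since the limit in (4.1) is continuous, we obtain
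$$\Gamma_i=\mu g_j+o_{\mathbb P}(\sqrt n),\qquad\Lambda_i=\lambda_j+O(1),$$
uniformly in $j\le Tn$.

Step 1 and Brownian scaling now give the result, with $\sigma=2\mu/(\Sigma\sqrt d)$ and $\kappa=\Sigma/\sqrt d$. ∎

## 5. Proofs of the technical lemmas

### 5.1 Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Let $w(k):=k^\alpha$. If $S$ is infinite, (2.1) gives $mw(k)\sim bc^\alpha w(k)$, and $bc^\alpha<1$. So there are $\delta\in(0,1)$ and a finite initial interval $E$, meeting every class, such that $mw\le\delta w$ outside $E$. If $S$ is finite, take $E=S$ and any $\delta\in(0,1)$.

Let $Q$ be the matrix $m$ on $S$ with the columns in $E$ set to zero. Then $Q^nw\le C\delta^nw$. For $0<t<1/\delta$, put
$$U_t:=\sum_{n\ge0}t^nQ^n,\qquad m_t(i,j):=t\,(U_tm)(i,j),\quad i\in S,\ j\in E.$$
Give the weight $t\,m(i',j')$ to a step from $i'$ to $j'$. Then $m_t(i,j)$ is the total weight of the paths from $i$ to $j$ with no intermediate state in $E$. It is continuous in $t$. Moreover, $U_tw\le Cw$ and $\sum_jm_t(\cdot,j)\le Cw$.

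The diagonal blocks of the finite matrix $m_t$ on $E$ are indexed by the classes. For $j\in E$,
$$\sum_nm_t^n(j,j)=\sum_nt^nm^n(j,j).$$
So a block has spectral radius less than $1$ exactly when this series converges. At $t=1$, the spectral radius is less than $1$ for a subcritical class. For the critical class, it is less than $1$ when $t<1$ and at least $1$ when $t>1$. It therefore equals $1$ at $t=1$.

Let $m'_t$ be $m_t$ with column $r$ set to zero. By the Perron–Frobenius theorem, $m'_1$ has spectral radius less than $1$ on $E$. The same then holds for $m'_t$, for some $t>1$. Decomposing paths at their visits to $E$, we get
$$\mathbb E\sum_{x\in\mathcal B_k}t^{|x|}w(\ell_k(x))=\sum_{n\ge0}\big((m'_t)^nU_tw\big)(k)\le Cw(k).$$
Adding $\mathcal L_k$ changes only the constant.

Finally, $\phi(t):=\mathbb E\sum_{x\in\mathcal L_r}t^{|x|}$ is finite for some $t>1$, and $\sum_nt^nm^n(r,r)=\sum_n\phi(t)^n$. This power series has radius of convergence $1$, so $\phi(1)=1$. ∎

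*Proof of Lemma 2.2.* We have $h=0$ on $[0,r)$, since $r-1$ is a cut, and $h(r)=1$. Conditioning on the first generation gives $mh=h$. Also $h(k)\le Ck^\alpha$ by Lemma 2.1, so $V(k)\le Ck^{2\alpha}$ by (2.1).

Put $\Delta_x:=\sum_ah(\ell_j(xa))-h(\ell_j(x))$. A vertex outside $\mathcal B_k$ whose parent is in $\mathcal B_k$ has $\ell_k\in\{0,r\}$, so $h(\ell_j)=\mathbf 1_{\{\ell_j=r\}}$ there. As $\mathcal B_k$ is a.s. finite, telescoping gives
$$N_{j,k}=h(j)+\sum_x\mathbf 1_{\{x\in\mathcal B_k\}}\Delta_x.$$

Both $\ell_j(x)$ and $\{x\in\mathcal B_k\}$ depend only on the stacks of the strict ancestors of $x$. So, in breadth-first order, the terms of the sum are martingale differences. Their variances add up to $\mathbb E\sum_{x\in\mathcal B_k}V(\ell_j(x))$, which is finite by Lemma 2.1 because $\ell_j\le\ell_k$. This proves both formulas. Finally, $h(j)=\mathbb EN_{j,k}\le\mathbb E|\mathcal L_k|=h(k)$. ∎

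### 5.2 Proof of Proposition 2.4

**Step 1: order of $h$.** The function $h$ is non-decreasing, is at least $1$ on $[r,\infty)$, and grows at most polynomially. So (2.1) and $mh=h$ give, for large $x$ and $\eta=Cx^{-1/4}$,
$$(1-\eta)\,b\,h\big((1-\eta)cx\big)\le h(x)\le(1+\eta)\,b\,h\big((1+\eta)cx\big).$$
Let $F_n(x):=b^{-n}h(xc^{-n})$. When these inequalities are iterated, the errors form a geometric series. Hence there are $\varepsilon_n\to0$ such that, for $n'\ge n$ large and $x\in[c,1/c]$,
$$(1-\varepsilon_n)F_n\big((1-\varepsilon_n)x\big)\le F_{n'}(x)\le(1+\varepsilon_n)F_n\big((1+\varepsilon_n)x\big).\tag{5.1}$$
Fixing one large $n$, we see that $h(k)/k^\theta$ stays between two positive constants for $k\ge r$.

**Step 2: regularity of $h$.** We claim that
$$\lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\frac{h((1+\varepsilon)k)-h(k)}{k^\theta}=0.\tag{5.2}$$
Let $k':=\lfloor(1+\varepsilon)k\rfloor$ with $\varepsilon\le1$. Fix $A$ large, and choose $n$ with $A\le kc^n<A/c$. Along a fixed path $\rho=v_0,\dots,v_n$, put $\beta_i:=\ell_k(v_i)$ and $\beta'_i:=\ell_{k'}(v_i)$.

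For $p\ge2$, the bound (2.1) gives $\|\beta'_{i+1}\|_p^{1/2}\le\sqrt c\,\|\beta'_i\|_p^{1/2}+C$. Therefore $\|\beta_n'\|_p\le CA$.

Let $R_i$ be the stopping time of the stack at $v_i$, and let $\mathcal E:=\{R_i<\beta_i\text{ for all }i<n\}$. By (2.1) and induction, $\beta_i\ge kc^i/2$ for all $i\le n$, except on an event of probability $o_A(1)$. Here $o_A(1)\to0$ as $A\to\infty$, uniformly in $k$ and in the path. As $R$ has an exponential tail, $\mathbb P(\mathcal E^c)=o_A(1)$.

On $\{R_i<\beta_i\}$, the instructions at $v_i$ after the $\beta_i$-th zero are i.i.d. So $\beta'_{i+1}-\beta_{i+1}$ has conditional mean $c(\beta_i'-\beta_i)$ on this event. By induction,
$$\mathbb E[\beta'_n-\beta_n;\mathcal E]\le\varepsilon kc^n,\qquad\text{whence}\qquad\mathbb P(\beta'_n\ne\beta_n)\le o_A(1)+\varepsilon A/c.$$

We now sum over the $b^n\le(k/A)^\theta$ paths. Using $m^nh=h$ and the Cauchy–Schwarz inequality, we get
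$$h(k')-h(k)\le\sum_{|v_n|=n}\mathbb E[h(\beta'_n);\beta'_n\ne\beta_n]\le Ck^\theta\big(o_A(1)+\varepsilon A/c\big)^{1/2}.$$
Letting $\varepsilon\to0$ and then $A\to\infty$ proves (5.2).

By (5.1) and (5.2), $F_n$ converges locally uniformly to a continuous, positive, non-decreasing function, which we write as $\kappa F$. It satisfies $F(x/c)=bF(x)$, and $h(k)\sim\kappa F(k)$.

**Step 3: concentration.** By (2.1) and (5.2), $V(i)=o(i^{2\theta})$. So for each $\varepsilon>0$, we have $V(i)\le\varepsilon i^{2\theta}+C_\varepsilon i^{3\theta/2}$. Lemma 2.2, the inequality $\ell_j\le\ell_k$, and Lemma 2.1 with $\alpha=2\theta$ and $\alpha=3\theta/2$ give
$$\max_{j\le k}\operatorname{Var}N_{j,k}=o(k^{2\theta}).$$
Thus $N_{j,k}=h(j)+o_{\mathbb P}(k^\theta)$ at the points $j=\lfloor sk\rfloor$ of any finite grid. Since $N_{j,k}$ is monotone in $j$, and the functions $s\mapsto F(sk)/k^\theta$ are equicontinuous on $[0,1]$, the estimate is uniform in $j$. ∎

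## A. Appendix

Periodic corrections of this kind are familiar for Galton–Watson processes, see [8]. We show that they do occur here.

**Lemma A.1.** *For a cookie walk satisfying Assumption 1.3 with $\theta\notin\mathbb N$, the function $F(x)/x^\theta$ is not constant.*

*Proof.* Let
$$f(z):=\frac1{1+c-cz},\qquad G(z):=\prod_{i=1}^M\Big(\frac{1-p_i}{f(z)}+p_i\frac{z+b-1}b\Big).$$
The function $G$ is a polynomial with $G(1)=1$. For $k\ge M$, all cookies are used by the time of the $k$-th zero, so $\mathbb Ez^{N_1(k)}=G(z)f(z)^k$.

For every $k\ge0$, let $p_0(k,j)$ be the coefficient of $z^j$ in $G(z)f(z)^k$. Since $mh=h$, the function
$$g(k):=h(k)-b\sum_jp_0(k,j)h(j)$$
vanishes for $k\ge M$.

For $1\le\varrho<1/c$, the map $f$ preserves the disc $|z|\le\varrho$, and $|1-f(z)|\le c\varrho|1-z|$ there. So $\Psi:=\prod_{n\ge0}G\circ f^{\circ n}$ is analytic in $|z|<1/c$, and $\Psi(1)=1$. For $s\in\mathbb C$ and $|z|<1$, define
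$$\Psi_s(z):=\Psi(z)\Big(\frac{1-z}{1-cz}\Big)^s=\sum_{k\ge0}\pi_s(k)z^k.$$
A direct computation gives $G\cdot(\Psi_s\circ f)=c^s\Psi_s$. In terms of coefficients, $\sum_k\pi_s(k)p_0(k,j)=c^s\pi_s(j)$.

Each $\pi_s(k)$ is a polynomial in $s$. By singularity analysis [7, Chapter VI], locally uniformly in $s$,
$$\pi_s(k)=k^{-1-s}\Big(\frac{(1-c)^{-s}}{\Gamma(-s)}+O(1/k)\Big),$$
where $\Gamma$ is Euler's function. So $\Phi(s):=\sum_k\pi_s(k)h(k)$ converges absolutely for $\operatorname{Re}s>\theta$. By Fubini's theorem,
$$(1-bc^s)\,\Phi(s)=\sum_{k<M}\pi_s(k)g(k)=:P(s),$$
and $P$ is a polynomial.

Suppose that $h(k)\sim c_2k^\theta$ for some $c_2>0$. As $\varepsilon\downarrow0$, the quantity $\varepsilon\Phi(\theta+iy+\varepsilon)$ then tends to $0$ if $y\ne0$. If $y=0$, it tends to $c_2(1-c)^{-\theta}/\Gamma(-\theta)$, which is non-zero because $\theta\notin\mathbb N$.

The function $1-bc^s$ has simple zeros at $s_j=\theta+2\pi ij/\log c$, for $j\in\mathbb Z$. Therefore $P(s_j)=0$ for all $j\ne0$, while $P(s_0)\ne0$. This is impossible for a polynomial. ∎

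## References

[1] E. Aïdékon and L. de Raphélis. Scaling limit of the recurrent biased random walk on a Galton–Watson tree. *Probab. Theory Related Fields* 169 (2017).

[2] A.-L. Basdevant and A. Singh. Recurrence and transience of a multi-excited random walk on a regular tree. *Electron. J. Probab.* 14 (2009), 1628–1669.

[3] I. Benjamini and D. B. Wilson. Excited random walk. *Electron. Commun. Probab.* 8 (2003).

[4] X. Chen and L. de Raphélis. Maximal local time of randomly biased random walks on a Galton–Watson tree. arXiv preprint (2020).

[5] A. Collevecchio, M. Holmes and D. Kious. On the speed of once-reinforced biased random walk on trees. *Electron. J. Probab.* 23 (2018).

[6] A. Collevecchio, C. B. Huynh and D. Kious. The branching-ruin number as critical parameter of random processes on trees. *Electron. J. Probab.* 24 (2019).

[7] P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press (2009).

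[8] S. Karlin and J. McGregor. Embeddability of discrete time simple branching processes into continuous time branching processes. *Trans. Amer. Math. Soc.* 132 (1968).

[9] H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. *Compositio Math.* 30 (1975).

[10] D.-B. Le and T.-M. Nguyen. Once-excited random walks on general trees. arXiv:2602.16934 (2026).

[11] J.-F. Le Gall. Random trees and applications. *Probab. Surv.* 2 (2005).

[12] R. Lyons, R. Pemantle and Y. Peres. Biased random walks on Galton–Watson trees. *Probab. Theory Related Fields* 106 (1996).

[13] G. Miermont. Invariance principles for spatial multitype Galton–Watson trees. *Ann. Inst. Henri Poincaré Probab. Stat.* 44 (2008).

[14] J. Mills and T.-M. Nguyen. Multi-excited random walks on general trees. arXiv:2610.40084 (2026).

[15] Y. Peres and O. Zeitouni. A central limit theorem for biased random walks on Galton–Watson trees. *Probab. Theory Related Fields* 140 (2008).

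[16] L. de Raphélis. Scaling limit of multitype Galton–Watson trees with infinitely many types. *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).

[17] S. Volkov. Excited random walk on trees. *Electron. J. Probab.* 8 (2003).
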